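\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\id}{id}
\newcommand{\ot}{\otimes}
\newcommand{\oc}{\mathbin{\square}}
\newcommand{\R}{\mathfrak R}
\newcommand{\m}{\mathfrak m}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\cI}{\mathcal I}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\Dsi}{\mathsf D^{\mathsf{si}}}
\newcommand{\Dabs}{\mathsf D^{\mathsf{abs}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ainf}{$\mathrm A_\infty$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Curved \Ainf-algebras over a pro-coherent topological ring}
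\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Positselski's semiderived categories and their Koszul duality to arbitrary curvature over an arbitrary commutative topological ring. We prove compact generation, and describe the compact objects, over every pro-coherent ring with a countable base of neighborhoods of zero. Counterexamples show that neither hypothesis can be dropped. Over the Novikov ring we find an explicit compact generator and show that weak curvature never causes the category to vanish.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
A module over a curved \Ainf-algebra has no cohomology, so there are no quasi-isomorphisms to invert. Positselski~\cite{P} constructed a substitute for the derived category, the \emph{semiderived category}, under two assumptions: the ground ring $\R$ is pro-Artinian and local, and the curvature is divisible by its maximal ideal. He established Koszul duality in this setting. He also proved that the semiderived category is compactly generated, as is the coderived category of any $\R$-free CDG-coalgebra \cite[Theorems~5.3.3 and~5.4.3, Corollary~7.3.6]{P}. As he points out, the Novikov ring, which motivated the theory, is not covered.

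In this paper we remove the second assumption and replace the first by a coherence condition.

\subsection{}
The role of the maximal ideal is taken over by the ideal generated by the coefficients of the curvature. We show that, over any complete commutative topological ring, \emph{an \Ainf-module is contractible if and only if it becomes a contractible complex modulo that ideal} (Theorem~\ref{criterion}). Koszul duality follows in the same generality (Theorem~\ref{duality}).

Curved \Ainf-modules over discrete commutative rings were studied by Nicol\'as~\cite{Nic} and Armstrong--Clarke~\cite{AC}, who constructed model structures from the bar construction. Our criterion describes the trivial objects without reference to it. The proof refines the Kontsevich--Positselski vanishing argument; see \cite[Remark~7.3]{Pk} and~\cite{AC}.

\subsection{}
Call $\R$ \emph{pro-coherent} if it has a base of open ideals $\J$ such that the rings $\R/\J$ are coherent and the maps between them have finitely generated kernels. Our main result is Theorem~\ref{main}. \emph{Let\/ $\R$ be pro-coherent with a countable base, or pro-Artinian local. Then the homotopy category of cofree CDG-comodules over any CDG-coalgebra is compactly generated. Up to direct summands, its compact objects form the opposite of the absolute derived category of coherent right CDG-comodules. In particular, the semiderived category of every curved \Ainf-algebra over\/ $\R$ is compactly generated.}

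The new cases include the Novikov ring, the ring of integers of any complete nonarchimedean field, all adic completions of Noetherian rings, and all discrete coherent rings.

\subsection{}
The closest later results are due to Positselski and \v S\v tov\'\i\v cek, who extended theorems of J\o rgensen~\cite{Jor} and Neeman~\cite{N}. In~\cite{PS3} they treat complexes of projective contramodules over a topologically coherent ring with a countable base. For commutative rings this is the case of the trivial coalgebra in our theorem; they also allow one-sided topologies, which we do not. In~\cite{PS2} they treat contraderived categories of discrete CDG-rings whose underlying graded ring is coherent, and in~\cite{PS1} coderived categories of locally coherent abelian DG-categories. We impose no coherence condition on the algebra or coalgebra.

We borrow two ideas from this line of work. Compact objects are obtained by dualizing resolutions, and generation is proved by flat/projective periodicity.

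\subsection{}
Our proofs allow the components of the modules to lie in categories other than that of projective contramodules. In particular, if the components are direct summands of direct sums of finitely generated discrete modules, then \emph{compact generation holds with no hypothesis on\/~$\R$}. For $\R=k[t]/t^{n+1}$ this gives the filtered derived category of Lehmann and Lowen~\cite{LL}; see Example~\ref{LLex}. They asked how to extend their construction to other Artinian rings and to the setting of Fukaya categories, and we obtain one such extension.

\subsection{}
Over $k[[t]]$, the semiderived category of a weakly curved algebra can vanish even when the reduction of the algebra has nonzero cohomology; see \cite{KLN} and \cite[Example~5.3.6]{P}. We show that \emph{this never happens over the Novikov ring} (Corollary~\ref{nonvanishing}). The category is generated by a two-sided cone of the kind introduced by Lowen and Van den Bergh~\cite{LV}, who expected such an object to be a compact generator over $k[[t]]$. The reason for the nonvanishing is that a weak curvature is always divisible by the square of a nonunit.

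\subsection{}
With projective components, some hypothesis on $\R$ is needed already for the algebra $\R$ itself \cite[Example~7.16]{N}. The most one could hope for is that compact generation for this one algebra implies it for all curved algebras. This is false, even for a local ring of finite weak dimension (Theorem~\ref{ce1}). Countability cannot be dropped either, in our theorem or in that of~\cite{PS3} (Theorem~\ref{ce2}).

For discrete rings, coherence is equivalent to the corepresentability assertion of the main theorem (Remark~\ref{converse}). We do not characterize the rings over which compact generation alone always holds. Nor do we generalize the equivalent models with $\R$-comodule or nonfree contramodule components that are available in~\cite{P}.

\section{Coefficients}

\subsection{Projective contramodules}
Throughout, $\R$ is a commutative, complete and separated topological ring with a base of neighborhoods of zero formed by open ideals. The \emph{free contramodule} on a set $X$ is $\R[[X]]=\varprojlim_\J(\R/\J)[X]$. A morphism $\R[[X]]\to\R[[Y]]$ is an $X$-indexed family of elements of $\R[[Y]]$. \emph{Projective contramodules} are direct summands of free ones. They form a tensor category with direct sums, in which $\R[[X]]\ot\R[[Y]]=\R[[X\times Y]]$; see \cite[Sections~1.2 and~1.6]{P}.

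All algebras and coalgebras are graded objects of this tensor category. The grading group is $\Z$ or $\Z/2n$, and $\Hom$ between graded objects is a graded group. For CDG-(co)algebras, CDG-(co)modules, bar and cobar constructions, and twisting cochains we use the definitions and signs of \cite[Sections~2.2, 3.2, 6.1, 6.2]{P}. These are formulas in a tensor category, and make sense for any~$\R$. An object is \emph{contractible} if its identity is homotopic to zero.

\subsection{Coefficient systems}
A \emph{coefficient system} $S$ is a directed projective system of small $\R$-linear categories $S_\alpha$ with the following properties. The categories have the same objects, the transition functors are full and identical on objects, and each identity morphism in each $S_\alpha$ is annihilated by an open ideal.

Let $\sP=\sP(S)$ be the idempotent completion of the category of families $(x_i)$ of objects, with
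\[
 \Hom\bigl((x_i),(y_j)\bigr)=\varprojlim\nolimits_\alpha\,\prod\nolimits_i\bigoplus\nolimits_j S_\alpha(x_i,y_j).
\]
Direct sums in $\sP$ are given by disjoint unions. Projective contramodules act on $\sP$ by the rule $\R[[Y]]\ot M=\bigoplus_YM$. Each $S_\alpha$ is a coefficient system by itself, and $\sP(S_\alpha)$ is the category of projective contravariant additive functors on~$S_\alpha$. There are reduction functors $\sP\to\sP(S_\alpha)$.

An \emph{$S$-module} is a covariant additive functor $L$ from some $S_\alpha$ to abelian groups; we also view it as an $S_\beta$-module for $\beta\ge\alpha$. It extends to $\sP$ by $L((x_i))=\bigoplus_iL(x_i)$. The group $L(M)$ is exact in $L$, and commutes with filtered colimits in $L$ and with direct sums in~$M$. Projective contramodules $V$ act on $S$-modules too, with $(L\ot V)(M)=L(V\ot M)$. For graded objects we put $L(M)^n=\bigoplus_{i+j=n}L^i(M^j)$.

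The system $S$ is \emph{coherent} if finitely generated submodules of representable $S_\alpha$-modules are finitely presented, and representable $S_\alpha$-modules are finitely presented over $S_\beta$ for all $\beta\ge\alpha$. The finitely presented modules over the various $S_\alpha$ then form an abelian category, closed under finitely generated submodules. We call them \emph{coherent modules}. A coherent graded module is required to have finitely many nonzero components.

\begin{ex}\label{systems}
(a) The rings $\R/\J$, with $\J$ running over a base of open ideals, form the \emph{standard system}. Here $\sP$ is the category of projective contramodules, and we omit $S$ from the notation. This system is coherent, for a suitable base, exactly when $\R$ is pro-coherent.

(b) For any $\R$, let $S$ be a skeleton of the category of finitely generated discrete $\R$-modules. Then $\sP$ is the category of direct summands of direct sums of such modules. This system is always coherent: the kernel of the map $S(y,-)\to S(x,-)$ induced by $f\colon x\to y$ is $S(\operatorname{coker}f,-)$.
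\end{ex}

We call $S$ \emph{admissible} if it is coherent with a countable index set, or if it is the standard system of a pro-Artinian local ring.

\subsection{Resolutions}
The next lemma adapts the construction of~\cite{Jor,PS3}.

\begin{lem}\label{resolution}
Let $S$ be admissible and $L$ be a coherent module. There are a complex $Q^0\to Q^1\to\dotsb$ in\/ $\sP$ and a cocycle in $L(Q^0)$ such that

\textup{(a)} for every $M\in\sP$, the sequence $\dotsb\to\Hom(Q^1,M)\to\Hom(Q^0,M)\to L(M)\to0$ is exact;

\textup{(b)} for every coherent module $W$, each cohomology class of the complex $0\to\Hom_S(L,W)\to W(Q^0)\to W(Q^1)\to\dotsb$ is annihilated by some monomorphism of coherent modules $W\to W'$.
\end{lem}

\begin{proof}
In the countable case we may index $S$ by the integers $n\ge0$ and assume that $L$ is an $S_0$-module. By a \emph{tower} we mean a sequence $K$ of coherent $S_n$-modules $K_n$ with surjections $K_{n+1}\to K_n$. Put $K_{-1}=0$.

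Given $K$, choose for each $i$ a finite family of objects $q_i$ and an element of $K_i(q_i)$ generating $\ker(K_i\to K_{i-1})$. Lift this element to $\varprojlim_nK_n(q_i)$. We obtain a morphism $P\to K$ from the tower $P_n=\bigoplus_{i\le n}S_n(q_i,-)$. It is surjective on the kernels of the transition maps. So it is termwise surjective, and its kernel is again a tower by coherence and the snake lemma. For $Q=\bigoplus_iq_i$ we have
\[
 \varprojlim\nolimits_nP_n(M)=\Hom(Q,M),\qquad \varinjlim\nolimits_n\Hom_S(P_n,W)=W(Q).
\]

Iterating from the constant tower $L$, we get a resolution $\dotsb\to P^1\to P^0\to L$ and, by the Yoneda lemma, a complex $Q^\bullet$. The functor $K\mapsto\varprojlim_nK_n(M)$ preserves short exact sequences of towers, which proves~(a). The complex in~(b) is exact at its first two terms. For $j\ge1$, a cocycle in $W(Q^j)$ comes from a map $Z\to W$, where $Z$ is the image of $P^j_n\to P^{j-1}_n$ and $n$ is large. Take for $W'$ the pushout of $Z\to W$ and $Z\to P_n^{j-1}$.

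In the pro-Artinian case, resolve $L$ by products $\R^{X_j}$ in the abelian category of pseudo-compact modules \cite[IV.3]{Gab}. Let $Q^j=\R[[X_j]]$ be their continuous duals. Then (a) holds for $M=\R$. All the functors in~(a) preserve products, and every projective contramodule is a direct summand of a product of copies of~$\R$ \cite[Lemmas~1.3.6, 1.3.7 and the following paragraph]{P}. This proves~(a). A cocycle in $W(Q^j)$ is now a continuous map to $W$ from a closed submodule $Z\subset\R^{X_{j-1}}$. It vanishes on $Z\cap V$ for some open submodule $V$, and we push out along $Z/(Z\cap V)\to\R^{X_{j-1}}/V$.
\end{proof}

Taking finite direct sums of shifts, we obtain the same assertions for graded $L$, $W$ and~$M$.

\section{Semiderived Category and Bar Duality}

In this section $\R$ and $S$ are arbitrary. Left modules and comodules have their components in~$\sP$.

\subsection{Cofree CDG-comodules}
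Let $C=(C,d_C,h)$ be a CDG-coalgebra. A left comodule or CDG-comodule is \emph{cofree} if its underlying graded comodule has the form $C\ot M$. One has $\Hom_C(N,C\ot M)=\Hom(N,M)$. We denote the homotopy category of cofree CDG-comodules by $\sH(C,S)$. It is triangulated and has direct sums. For a pro-Artinian local ring, $\sH(C)$ is the coderived category of $\R$-free CDG-comodules, by \cite[Theorem~3.2.2(d)]{P} and the Eilenberg swindle.

Let $\delta$ be a coderivation of a graded comodule $N$, compatible with~$d_C$. Then $\theta=\delta^2-h*$ is a comodule endomorphism commuting with~$\delta$. Suppose that $\theta=s\theta'$, where $s\in\R$ and $\theta'$ is a comodule endomorphism commuting with~$\delta$. Then
\begin{equation}\label{double}
 N\oplus N[-1],\qquad d=\begin{pmatrix}\delta&-\theta'\\ s&-\delta\end{pmatrix}
\end{equation}
is a CDG-comodule (cf.\ \cite{LV}). Taking $s=1$ and $\delta=d_C\ot\id$, we see that every cofree graded comodule is a graded direct summand of a cofree CDG-comodule. The same applies to right comodules.

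\subsection{Semiacyclic modules}
A (strictly unital) \emph{curved \Ainf-algebra} is a graded projective contramodule $A=\R\cdot1\oplus A_+$ with a CDG-coalgebra structure on $\Br(A)=\bigoplus_{n\ge0}A_+[1]^{\ot n}$. The coderivation and the curvature function of $\Br(A)$ are the $A_+$- and $\R$-components of the operations $m_n$, $n\ge0$. No condition is imposed on $m_0\in A^2$. An \emph{\Ainf-module} structure on $M$ is a CDG-comodule structure on $\Br(A)\ot M$, and morphisms are comodule morphisms. We write $l_n$ and $f_n$ for the components of a module structure and of a morphism on $A_+[1]^{\ot n}\ot M$. See \cite[Section~7.2]{P} for the translation into the usual equations. Nonunital algebras are included by adjoining a unit.

The \emph{semiderived category} of $A$ is $\Dsi(A,S)=\sH(\Br(A),S)$. In the setting of~\cite{P} this is definition~(I) of \cite[Theorem~7.3.1(a)]{P}.

Embed $A^2$ as a direct summand in $\R[[Y]]$ and write $m_0=\sum r_yy$. Let $\I\subset\R$ be the ideal of all sums $\sum r_ys_y$ with $s_y\in\R$. It is finitely generated modulo every open ideal. Let $\cI$ be the class of morphisms $M\to M'$ in $\sP$ that factorize through $m_0\ot\id\colon M\to A^2\ot M$. This is a two-sided ideal, stable under direct sums and under tensor products with projective contramodules.

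An \Ainf-module $M$ gives a complex $(M,l_0)$ in the additive category $\sP/\cI$. We call $M$ \emph{semiacyclic} if this complex is contractible. For the standard system, this means that $M/\I M$ is a contractible complex of contramodules, where $\I M$ consists of the sums $\sum r_yz_y$ with $z_y\in M$.

\begin{thm}\label{criterion}
An \Ainf-module over a curved \Ainf-algebra is contractible if and only if it is semiacyclic.
\end{thm}

\begin{proof}
Write $m_0=w\cdot1+m_+$ with $m_+\in A_+$. Here $w=0$ unless the grading group is $\Z/2$. Define $\cI_+$ like $\cI$, using $m_+$. Then $\cI=\cI_++(w)$ and $l_0^2\equiv\pm w$ modulo $\cI_+$. For an endomorphism $f$ of the \Ainf-module $M$,
\begin{equation}\label{zeroth}
 (df)_0=[l_0,f_0]\pm f_1(m_+\ot-).
\end{equation}
This proves the ``only if'' part.

Let $M$ be semiacyclic. The graded endomorphisms of $M$ in $\sP/\cI_+$ form a DG-ring with the differential $D=[l_0,-]$, in which $1=D\sigma+w\phi$ for some $\sigma$ and $\phi$. We claim that $1$ is a coboundary. This needs proof only for the grading by $\Z/2$. In that case $\pm w=D(l_0\pi)$, where $\pi$ is the projection onto the even part. Since $wD\phi=0$, the element $w\phi^2$ is a cocycle. So $[1]=[w\phi]^2=[w][w\phi^2]=0$.

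By the claim and~\eqref{zeroth}, we can choose $f_0$ and $f_1$ so that $(df)_0=\id$. Then $df=\id+\nu$, where $\nu$ strictly lowers the tensor degree in $\Br(A)\ot M$. The series $\sum(-\nu)^j$ is finite on each summand, so $df$ is invertible. Thus $\id=d(f\circ(df)^{-1})$.
\end{proof}

\subsection{Bar duality}
Let $A$ be a CDG-algebra whose unit map $\R\to A$ is split. Put $C=\Br(A)$, and let $\tau\colon C\to A$ be the canonical twisting cochain.

\begin{thm}\label{duality}
The functors $C\ot^\tau-$ and $A\ot^\tau-$ induce mutually inverse equivalences between\/ $\Dsi(A,S)$ and the quotient of the homotopy category of CDG-modules over $A$ by the subcategory of semiacyclic CDG-modules.
\end{thm}

\begin{proof}
The functor $C\ot^\tau-$ is right adjoint to $A\ot^\tau-$. By Theorem~\ref{criterion}, its kernel consists of the semiacyclic modules. So it suffices to show that the unit $N\to C\ot^\tau A\ot^\tau N$ is a homotopy equivalence for every cofree $N=C\ot M$. This unit is a morphism of \Ainf-modules with the zeroth component $M\to A\ot C\ot M$, $z\mapsto1\ot1\ot z$. By Theorem~\ref{criterion} again, we need only show that the cokernel $X$ of this split embedding is contractible in $\sP/\cI$.

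We have $X=\bigoplus_{n\ge1}(X'_n\oplus X''_n)$, where
\[
 X'_n=1\ot A_+[1]^{\ot n}\ot M,\qquad X''_n=A_+\ot A_+[1]^{\ot(n-1)}\ot M.
\]
The only term of the differential that raises $n$ inserts the curvature, so it belongs to~$\cI$. The terms preserving $n$ make $X'_n\oplus X''_n$ the cone of the isomorphism $X'_n\to X''_n$ supplied by~$\tau$. Let $\sigma$ be the direct sum of the inverse isomorphisms. Then $d\sigma+\sigma d\equiv\id+\nu$ modulo $\cI$, where $\nu$ lowers~$n$. As before, $\id+\nu$ is invertible, and so $X$ is contractible.
\end{proof}

\section{Compact Generation}

In this section $S$ is admissible and $C$ is any CDG-coalgebra.

\subsection{Corepresentability}
Right comodules $L$ are taken in the category of graded $S$-modules, all components being modules over one $S_\alpha$. We call $L$ \emph{coherent} if its underlying graded module is. For a left comodule $N$, let $L\oc_CN$ be the equalizer of the two coaction maps $L(N)\rightrightarrows L(C\ot N)$. For CDG-comodules this is a complex. As a graded group, $L\oc_C(C\ot M)=L(M)$. So, for cofree $N$, the cotensor product is exact in $L$, and commutes with filtered colimits in $L$ and with direct sums in~$N$.

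\begin{lem}\label{union}
Let $L$ be a right CDG-comodule all of whose finitely generated submodules are coherent. Then $L$ is the directed union of its coherent CDG-subcomodules.
\end{lem}

\begin{proof}
Let $\rho$ be the coaction and $z$ be a homogeneous element of~$L$. A dual basis $c_y\in C$, $\lambda_y\colon C\to\R$ gives a finite sum $\rho(z)=\sum z_y\ot c_y$, with $z_y=(\id\ot\lambda_y)\rho(z)$ up to sign. The submodule $L'$ generated by the $z_y$ contains $z$ by the counit axiom. It is a subcomodule by coassociativity. Then $L'+dL'$ is a finitely generated CDG-subcomodule.
\end{proof}

\begin{prop}\label{corep}
For every coherent right CDG-comodule $L$, there are a complex $E^0\to E^1\to\dotsb$ of cofree CDG-comodules and closed morphisms, and a cocycle $u\in L\oc_CE^0$, such that the induced sequence
\begin{equation}\label{Eres}
 \dotsb\to\Hom_C(E^1,N)\to\Hom_C(E^0,N)\to L\oc_CN\to0
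\end{equation}
is exact for every cofree graded comodule~$N$. Let $G_L$ be the direct sum totalization of $E^\bullet$. Then $u$ induces a quasi-isomorphism\/ $\Hom_C(G_L,N)\to L\oc_CN$ for every cofree CDG-comodule~$N$.
\end{prop}

\begin{proof}
Suppose $E^0,\dots,E^{n-1}$ have been constructed. Let $K(N)$ be the kernel at the left end of the resulting part of~\eqref{Eres}; for $n=0$ put $K(N)=L\oc_CN$. So $K$ is a functor on cofree graded comodules and a DG-functor on cofree CDG-comodules.

Substituting $N=C\ot M$, we obtain a partial resolution of the functor $M\mapsto L(M)$ by the functors $\Hom(E^i,M)$. Representable functors are projective, so we can compare it with Lemma~\ref{resolution}(a) by Schanuel's lemma. It follows that $M\mapsto K(C\ot M)$ is a quotient of a representable functor $\Hom(Q,-)$. Hence $K$ is generated by a single element $z\in K(C\ot Q)$ of degree zero. By~\eqref{double}, we may regard $z$ as an element of $K(E)$ for a cofree CDG-comodule~$E$. Put $E^n=\cone(\id_E)$. The element $(z,-dz)$ of $K(E^n)=\cone(\id_{K(E)})$ is a cocycle, and it still generates~$K$. It is the required $u$ if $n=0$, and the required morphism $E^{n-1}\to E^n$ otherwise.

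Finally, the product totalization of a bounded above exact sequence of complexes, such as~\eqref{Eres}, is acyclic.
\end{proof}

\subsection{Detecting contractibility}
We use the periodicity theorem of Benson and Goodearl \cite[Theorem~2.5]{BG}: if $0\to F\to P\to F\to0$ is an exact sequence of modules over a ring, with $F$ flat and $P$ projective, then $F$ is projective. It applies to modules over a small preadditive category, by forming the category ring and adjoining a unit. For DG-rings the following consequence is contained in~\cite{PS2}.

\begin{lem}\label{periodicity}
Let $P$ be a graded-projective left DG-module over a small DG-category~$\Lambda$. If $W\ot_\Lambda P$ is acyclic for all right DG-modules $W$, then $P$ is contractible.
\end{lem}

\begin{proof}
Write $(-)^+=\Hom_\Z(-,\Q/\Z)$. The complex $\Hom_\Lambda(P^+,P^+)=(P^+\ot_\Lambda P)^+$ is acyclic, so $P^+$ is contractible.

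DG-modules and closed morphisms form the category of modules over a small preadditive category, and $P'=\cone(\id_P)[-1]$ is projective in it. If $F$ is finitely presented in this category, then it is finitely presented as a graded module, so $\Hom_\Lambda(F,P)^+=P^+\ot_\Lambda F$ is acyclic. Thus every closed morphism $F\to P$ factorizes through~$P'$, which shows that $P$ is flat. Apply the periodicity theorem to the direct sum of all the shifts of $0\to P[-1]\to P'\to P\to0$. We conclude that $P$ is projective, hence a direct summand of the contractible module~$P'$.
\end{proof}

\begin{lem}\label{lifting}
A cofree CDG-comodule $N$ is contractible if its reductions $N_\alpha$ over all the $S_\alpha$ are.
\end{lem}

\begin{proof}
For $N=C\ot M$ we have $\Hom_C(N,N)=\Hom(N,M)$. This complex is the projective limit of the acyclic complexes $\Hom_C(N_\alpha,N_\alpha)$ along surjective maps. For a countable system it is therefore acyclic. In the pro-Artinian case, lift a contracting homotopy from the residue field to an endomorphism $\sigma$ of~$N$. Then $d\sigma+\sigma d$ is the identity modulo the maximal ideal, hence invertible \cite[proof of Lemma~1.3.3]{P}.
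\end{proof}

\begin{prop}\label{detect}
Let $N$ be a cofree CDG-comodule such that $L\oc_CN$ is acyclic for all coherent right CDG-comodules~$L$. Then $N$ is contractible.
\end{prop}

\begin{proof}
By Lemma~\ref{lifting}, we may assume that $S$ is a single category. Let $U$ be the tensor algebra of $C[-1]$, with the differential for which the inclusion $\tau\colon C\to U$ is a twisting cochain. This is a DG-algebra, namely the cobar construction of the coaugmented CDG-coalgebra $C\oplus\R$.

Write $N=C\ot M$, and let $l\colon C\ot M\to M$ be the composition of $d_N$ with the counit. Let $U$ act on $M$ by $\tau(c)z=l(c\ot z)$. The equation $d_N^2=h*$ says that the elements $d_U\tau(c)$ act by zero. So $M$, with the zero differential, is a DG-module over $U$, and $N=C\ot^\tau M$. Put $P=U\ot^\tau N$. By a triangle identity of the adjunction between $U\ot^\tau-$ and $C\ot^\tau-$, the CDG-comodule $N$ is a retract of $C\ot^\tau P$. It remains to show that $P$ is contractible.

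View $P$ as a graded-projective left DG-module over $\Lambda=U\ot S^{\mathrm{op}}$. For a right DG-module $W$ we have
\[
 W\ot_\Lambda P\simeq(W\ot^\tau C)\oc_CN,
\]
both sides being $W(N)$ with the differential twisted by~$\tau$. Choose an exact sequence of DG-modules $0\to W_1\to W_0\to W\to0$ with $W_0$ graded-projective. Both $W_i\ot^\tau C$ are submodules of projective $S$-modules. By Lemma~\ref{union}, they are directed unions of coherent CDG-comodules. So $W_i\ot_\Lambda P$ is acyclic for $i=0,1$, and hence so is $W\ot_\Lambda P$. Now apply Lemma~\ref{periodicity}.
\end{proof}

\subsection{Compact generators for CDG-comodules}
Let $\Dabs_{\mathrm{coh}}(C,S)$ be the quotient of the homotopy category of coherent right CDG-comodules by the thick subcategory of \emph{absolutely acyclic} objects. The latter is generated by the totalizations of short exact sequences.

\begin{thm}\label{main}
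Let $C$ be a CDG-coalgebra and $S$ be an admissible coefficient system. Then

\textup{(a)} for every coherent right CDG-comodule $L$, the functor $H^0(L\oc_C-)$ on\/ $\sH(C,S)$ is corepresented by a compact object $G_L$;

\textup{(b)} the objects $G_L$ generate\/ $\sH(C,S)$;

\textup{(c)} the assignment $L\mapsto G_L$ is a fully faithful functor\/ $\Dabs_{\mathrm{coh}}(C,S)^{\mathrm{op}}\to\sH(C,S)$, and every compact object is a direct summand of some~$G_L$.
\end{thm}

\begin{proof}
Part~(a) follows from Proposition~\ref{corep}, since the cotensor product preserves direct sums. Part~(b) is Proposition~\ref{detect}.

Part~(c): the functor is well defined by the Yoneda lemma and the exactness of $-\oc_CN$. Fix $L$, with $E^\bullet$ and $u$ as in Proposition~\ref{corep}. For a right graded comodule $L'$, consider the complex
\[
 T^\bullet(L')\colon\quad 0\to\Hom_C(L,L')\xrightarrow{\partial}L'\oc_CE^0\xrightarrow{\partial}L'\oc_CE^1\xrightarrow{\partial}\dotsb,
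\]
starting in degree $-1$. For a CDG-comodule $L'$, let $Z(L')$ be its direct sum totalization. This is the cone of $\Hom_C(L,L')\to L'\oc_CG_L$, and $H^0(L'\oc_CG_L)$ is the group of morphisms $G_{L'}\to G_L$. By the calculus of fractions, full faithfulness amounts to the following assertion. For coherent $L'$, each cohomology class of $Z(L')$ is annihilated by a closed morphism of coherent CDG-comodules $L'\to L''$ with an absolutely acyclic cone.

We first show that each $\partial$-cocycle in $T^\bullet(L')$ becomes a $\partial$-coboundary under a closed monomorphism $L'\to J$ with $J$ coherent. For a graded module $W$, the complex $T^\bullet(W\ot C)$ is $0\to\Hom_S(L,W)\to W(E^\bullet)$. Both $E^\bullet$ and the complex $Q^\bullet$ of Lemma~\ref{resolution} give projective resolutions of the functor $M\mapsto L(M)$. So they are homotopy equivalent as complexes of graded objects of $\sP$, compatibly with the augmentations. Hence Lemma~\ref{resolution}(b) applies to $T^\bullet(W\ot C)$.

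Let $\widehat C=C\oplus C[-1]$ be the right CDG-comodule~\eqref{double}, and let $J(W)$ be the cone of the identity of $W\ot\widehat C$. As a graded comodule, $J(W)$ is the sum of four shifts of $W\ot C$. The coaction is a graded embedding $\rho\colon L'\to W\ot\widehat C$, where $W$ is the graded module underlying~$L'$. It gives a closed monomorphism $(\rho,-d\rho)\colon L'\to J(W)$. By Lemma~\ref{resolution}(b), our cocycle becomes a coboundary in $J(W')$ for some coherent $W'\supset W$. By Lemma~\ref{union}, it does so already in a coherent CDG-subcomodule $J\subset J(W')$ containing~$L'$.

Now let $z=(z_{-1},\dots,z_n)$ be a cocycle in $Z(L')$. Then $\partial z_n=0$. Choose $J$ as above for $z_n$, and put $L''=\cone(J\to J/L')[-1]$. The cone of $L'\to L''$ is absolutely acyclic. As a graded morphism, $L'\to L''$ factorizes through~$J$. So the image of $z$ in $Z(L'')$ is cohomologous to a cocycle with no components in degrees $\ge n$. Descending induction on $n$ proves the assertion.

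Finally, let $f\colon L\to L'$ be a closed morphism and $g\colon G_{L'}\to G_L$ represent its image. The images of the two universal cocycles in $L'\oc_CG_L$ differ by a coboundary. A choice of bounding cochain gives a natural map $\Hom_C(\cone(g)[-1],N)\to\cone(f)\oc_CN$, which is a quasi-isomorphism by the five lemma. So the essential image of our functor is a triangulated subcategory. The compact objects form the thick closure of any set of compact generators \cite[Theorem~2.1]{N0}, which gives the last assertion.
\end{proof}

\subsection{Compact generators for \Ainf-modules}
Let $C=\Br(A)$. An $S$-module $L$ annihilated by $\I$ is a right CDG-comodule with the zero differential and the coaction $z\mapsto z\ot1$. For an \Ainf-module $M$, the complex $L\oc_C(C\ot M)$ is $L(M)$ with the differential induced by~$l_0$.

\begin{cor}\label{ainf}
For any curved \Ainf-algebra $A$ and any admissible $S$, the category\/ $\Dsi(A,S)$ is compactly generated by the objects $G_L$, where $L$ runs over the coherent modules annihilated by\/~$\I$.
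\end{cor}

\begin{proof}
Suppose $L(M)$ is acyclic for all such~$L$. Fix $\alpha$ and put $\Lambda=S_\alpha/\I S_\alpha$. Since $\I$ is finitely generated modulo every open ideal, finitely presented $\Lambda$-modules are coherent $S$-modules. Passing to filtered colimits, we see that $W(M)$ is acyclic for every $\Lambda$-module~$W$. The same holds for every complex $W$, since it is an extension of its coboundaries by its cocycles. By Lemma~\ref{periodicity}, $M$ is a contractible complex in $\sP(\Lambda)$. The latter contains $\sP(S_\alpha)/\cI$ as a full subcategory, so the reduction of $M$ over $S_\alpha$ is semiacyclic. Apply Theorem~\ref{criterion} and Lemma~\ref{lifting}.
\end{proof}

For a weakly curved algebra over a pro-Artinian local ring, the modules $L$ have finite length. So the residue field alone suffices, and we recover the single compact generator of~\cite{P}.

\begin{ex}\label{LLex}
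Let $\R=k[t]/t^{n+1}$, with $k$ a field, and let $S$ be as in Example~\ref{systems}(b). Then $\sP$ consists of all $\R$-modules. Coherent $S$-modules have finite length, and the simple ones are the functors
\[
 F_i(M)=(\ker t\cap t^{i-1}M)/(\ker t\cap t^iM),\qquad 1\le i\le n+1.
\]
There are exact sequences $0\to F_i(M)\to t^{i-1}M/t^iM\to t^iM/t^{i+1}M\to0$. Let $A$ be a nonzero CDG-algebra with curvature in $tA$. By Corollary~\ref{ainf}, a CDG-module $M$ is semiacyclic if and only if all the complexes $t^iM/t^{i+1}M$ are acyclic. By Theorem~\ref{duality}, the category $\Dsi(A,S)$ is therefore the $n$-derived category of~\cite{LL}.
\end{ex}

\section{The Novikov Ring}

In this section $\R$ is a complete valuation ring of rank one, with its valuation topology and maximal ideal~$\m$. We use the standard system, which is admissible. The main example is the Novikov ring of series $\sum a_it^{\lambda_i}$ over a field $k$, with real exponents $0\le\lambda_i\to\infty$.

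\subsection{An explicit generator}
Let $A$ be a curved \Ainf-algebra with $m_0\in sA$, where $0\ne s\in\m$. The maps $l_n=m_{n+1}$ define a coderivation $\delta$ of $\Br(A)\ot A$. Modulo any element dividing $m_0$, the algebra $A$ is uncurved and $\delta$ makes it a module over itself. Hence $\theta=\delta^2-h*$ is divisible by every such element. Projective contramodules are torsion-free, so $\theta'=\theta/s$ commutes with~$\delta$. Let $G_s$ be the \Ainf-module $A\oplus A[-1]$ defined by~\eqref{double}.

\begin{thm}\label{valuation}
\textup{(a)} The object $G_s\in\Dsi(A)$ corepresents $M\mapsto H^0(M/sM)$.

\textup{(b)} If $m_0\in s^2A$ or\/ $\m=(s)$, then $G_s$ is a compact generator.

\textup{(c)} If $m_0\in s^2A$, then the group of morphisms $G_s\to G_s[i]$ in\/ $\Dsi(A)$ is $H^i(A/sA)\oplus H^{i-1}(A/sA)$.
\end{thm}

\begin{proof}
Part~(a): put $H=\Hom(\Br(A)\ot A,M)$. The complex of morphisms from $G_s$ to $M$ consists of pairs $(f,g)$ of elements of~$H$. The map $(f,g)\mapsto f\bmod s$ is a surjection onto the complex $H/sH$ of \Ainf-morphisms $A/sA\to M/sM$. Its kernel is acyclic, because the component $g\mapsto\pm sg$ of its differential is an isomorphism $H\to sH$.

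It remains to recall why the evaluation at the unit $H/sH\to M/sM$ is a quasi-isomorphism. Its kernel has a complete decreasing filtration by the number $n\ge1$ of factors $A_+$ in $\Br(A)\ot A$. Each quotient of this filtration is the cone of an isomorphism, which comes from the identity $m_2(a,1)=a$.

Part~(b): suppose $M/sM$ is acyclic. A coherent module annihilated by $\I$ has a finite filtration with quotients $\R/b$, where $b\ne0$ divides~$m_0$. Since the valuation has rank one, $b$ is a product of divisors of~$s$. By Corollary~\ref{ainf}, it is thus enough to show that $M/bM$ is acyclic when $b$ divides~$s$. This is clear if $\m=(s)$. If $m_0\in s^2A$, then $M/sbM$ is a complex, and there are exact sequences
\begin{gather*}
 0\to M/bM\xrightarrow{\,s\,}M/sbM\to M/sM\to0,\\
 0\to M/sM\xrightarrow{\,b\,}M/sbM\to M/bM\to0.
\end{gather*}
So the composition $M/bM\to M/sbM\to M/bM$ is a quasi-isomorphism. But it is the multiplication by $s$, which is zero.

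Part~(c): here $\theta'$ is divisible by $s$, so $G_s/sG_s=A/sA\oplus(A/sA)[-1]$ as a complex. Apply~(a).
\end{proof}

\subsection{Nonvanishing}

\begin{cor}\label{nonvanishing}
Suppose that the valuation is not discrete, and let $A$ be any curved \Ainf-algebra. Then\/ $\Dsi(A)$ has a single compact generator. It is nonzero if and only if $m_0\in\m A$ and $H^*(A/\m A)\ne0$.
\end{cor}

\begin{proof}
If some coefficient of $m_0$ is a unit, then $\cI$ contains all morphisms, and $\Dsi(A)=0$ by Theorem~\ref{criterion}. Otherwise the valuations of the coefficients are bounded away from zero, since they tend to infinity. So $m_0\in s^2A$ for all $s$ of small positive valuation. For each such $s$, Theorem~\ref{valuation} shows that $G_s$ is a compact generator, and that $\Dsi(A)=0$ if and only if $H^*(A/sA)=0$. Finally, $H^*(A/\m A)$ is the filtered colimit of the unital rings $H^*(A/sA)$. It vanishes if and only if one of them does.
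\end{proof}

For example, the semiderived category of $\R[x,x^{-1}]$ with $\deg x=2$, $d=0$ and curvature $tx$ is zero over $k[[t]]$, but not over the Novikov ring.

A \emph{strict morphism} $f\colon A\to B$ is a unital linear map commuting with all the $m_n$, $n\ge0$. The ``only if'' part of the next corollary has no analogue for general weakly curved algebras \cite[Remark~2.3.6]{P}.

\begin{cor}
Let $f\colon A\to B$ be a strict morphism, with $m_0\in s^2A$ and\/ $0\ne s\in\m$. The restriction of scalars $R_f\colon\Dsi(B)\to\Dsi(A)$ is an equivalence if and only if $A/sA\to B/sB$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
The map $f\oplus f[-1]$ is a closed morphism $\phi\colon G_s^A\to R_fG_s^B$. By Theorem~\ref{valuation}, it is invertible if and only if $f\bmod s$ is a quasi-isomorphism. In the semiderived categories, the composition
\[
 \Hom(G_s^B,M)\to\Hom(R_fG_s^B,R_fM)\xrightarrow{\phi^*}\Hom(G_s^A,R_fM)
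\]
is the identity of $H^0(M/sM)$. If $R_f$ is an equivalence, then $\phi$ is invertible by the Yoneda lemma. If $\phi$ is invertible, then $R_f$ takes a compact generator to a compact generator and is bijective on morphisms out of it. Since $R_f$ preserves direct sums, it is an equivalence.
\end{proof}

\section{Counterexamples}

We use the standard system and, unless stated otherwise, the grading by~$\Z$.

\subsection{A ring of finite weak dimension}

\begin{thm}\label{ce1}
There are a discrete local ring $R$ of finite weak dimension and an $R$-free CDG-algebra $A$ with the following properties. The category\/ $\Dsi(R)$ is the derived category of $R$, so it has a compact generator. The category\/ $\Dsi(A)$ is nonzero and has no nonzero compact objects.
\end{thm}

\begin{proof}
Let $V$ be the Novikov ring over $k$, viewed as a discrete ring, and let $\m$ be its maximal ideal. Put $R=V\times_kk[[y]]$. Then $\m$ is an ideal of $R$ with $y\m=0$. The maps $t^{2^{-n}}\colon R\to\m$ give an isomorphism
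\begin{equation}\label{telescope}
 \m\simeq\varinjlim\bigl(R\xrightarrow{t^{1/2}}R\xrightarrow{t^{1/4}}R\to\dotsb\bigr).
\end{equation}
So $\m$ is flat and has projective dimension at most~$1$. Hence $R/\m=k[[y]]\simeq yR$ has flat dimension at most $1$, and $V=R/yR$ has flat dimension at most~$2$. Every $R$-module is an extension of a $k[[y]]$-module by a $V$-module. Thus $R$ has weak dimension at most~$3$. By periodicity, acyclic complexes of projective $R$-modules are contractible, and so $\Dsi(R)$ is the derived category of~$R$.

Put $f=t+y$, which is a nonzerodivisor, and $\bar R=R/f$. Let $A=R[x,x^{-1}]$ with $\deg x=2$, $d=0$ and curvature $fx$. The CDG-modules over $A$ are the matrix factorizations $M$ of $f$ with projective components. Such a module is semiacyclic exactly when the periodic complex $M/fM$ is split exact. By Theorem~\ref{criterion} for the $\Z/2$-graded algebra $R$ with curvature $f$, this means that $M$ is a contractible matrix factorization. By Theorem~\ref{duality}, $\Dsi(A)$ is therefore the homotopy category of these matrix factorizations.

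\emph{The category is nonzero.} The $\bar R$-module $N=\m/t^{1/2}\m$ has projective dimension at most $2$ over~$R$. Its first syzygy $N'$ over $\bar R$ then has projective dimension at most $1$ over~$R$. So $N'$ is the cokernel of a matrix factorization, as in~\cite{Eis}. If this factorization were contractible, $N'$ would be projective over~$\bar R$. However, $N$ has a flat $\bar R$-resolution with all terms $\m/t\m$ and all maps $t^{1/2}$. So $\operatorname{Tor}_i^{\bar R}(N,\bar R/t^{1/2})=N\ne0$ for all $i\ge0$.

\emph{Compact objects vanish.} For any $M$, the quotient $M/\m M$ is a matrix factorization of $y$ over $k[[y]]$. Its reduction modulo $y$ is an acyclic complex of vector spaces, so it is contractible by Theorem~\ref{criterion}. Thus $\Hom(M,\m M)\to\Hom(M,M)$ is a quasi-isomorphism. By~\eqref{telescope}, there is an exact telescope sequence $0\to\bigoplus M\to\bigoplus M\to\m M\to0$. If $M$ is compact, it follows that $H^0\Hom(M,\m M)$ is the corresponding colimit of copies of $H^0\Hom(M,M)$. Hence $\id_M=t^a\phi$ in the homotopy category, for some $a>0$ and some endomorphism~$\phi$. But $t^2=tf$ acts by zero there. Raising to a high power, we get $\id_M=0$.
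\end{proof}

\subsection{An uncountable base}
We need two theorems of Neeman on complexes of projective modules over a ring~$R$.
\begin{itemize}
\item[(N1)] Every compact object of their homotopy category is isomorphic to a bounded below complex $Y$ of finitely generated projective modules whose dual $Y^*$ has bounded cohomology \cite[Proposition~7.12]{N}.
\item[(N2)] Every complex of flat modules $X$ receives a morphism from a complex of projectives whose cone is acyclic with flat modules of cocycles. Any morphism from a complex of projectives to such a cone is homotopic to zero \cite[Proposition~8.1 and Theorem~8.6]{N}.
\end{itemize}

\begin{thm}\label{ce2}
There is a pro-coherent ring\/ $\R$ for which the homotopy category\/ $\Dsi(\R)$ of complexes of projective contramodules is not compactly generated.
\end{thm}

\begin{proof}
The ring will consist of the sections of a locally constant sheaf on a Mr\'owka space~\cite{Mr}. Let $K=\Q(z)$ and $O=K[\epsilon]/\epsilon^2$. Let $\sigma$ be the automorphism $f+\epsilon g\mapsto f+\epsilon(g+f')$ of~$O$, where $f'=df/dz$. Let $\mathcal A$ be a maximal family of infinite subsets of $\N$ with finite pairwise intersections, of cardinality $2^{\aleph_0}$. Every infinite subset of $\N$ meets some $a\in\mathcal A$ in an infinite set.

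Given $\mathcal A'\subset\mathcal A$, choose functions $c_a\colon a\to\{0,1\}$ that are not eventually constant for $a\in\mathcal A'$ and are zero otherwise. A function $g\colon\N\to K$ such that every $g|_a-c_a$ is eventually constant determines~$\mathcal A'$. There are only $2^{\aleph_0}$ functions $\N\to K$, so we can fix $\mathcal A'$ for which no such $g$ exists.

Let $\R\subset O^\N$ be the ring of sequences $(r_n)$ such that $\sigma^{-c_a(n)}(r_n)$ is eventually constant on every $a\in\mathcal A$. Call a subset of $\N$ \emph{small} if it is a finite union of points and members of~$\mathcal A$. Take the ideals of sequences vanishing on small sets as a base of the topology. Then $\R$ is complete and separated, and these ideals are generated by idempotents. The quotients are finite products of copies of $O$ and of the ring of eventually constant sequences in~$O$. The latter ring is a colimit of the Noetherian rings $O^n$ along flat maps, hence coherent. So $\R$ is pro-coherent.

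Given infinitely many nonzero elements of $\R$, pick a point in the support of each. By maximality, some small set contains the points picked for infinitely many of them. So a family converging to zero has finitely many nonzero members. Thus $\R[[X]]=\R[X]$, and projective contramodules are simply projective $\R$-modules.

Let $\mathcal B$ be the Boolean algebra of sets $E\subset\N$ such that $a\cap E$ or $a\setminus E$ is finite for each $a\in\mathcal A$. Their characteristic functions $e_E$ belong to~$\R$. Call $E\in\mathcal B$ \emph{trivial} if there is $g\colon\N\to K$ with $g|_a-c_a$ eventually constant whenever $a\setminus E$ is finite. The trivial sets form a proper ideal of~$\mathcal B$. Choose an ultrafilter $\mathcal U\subset\mathcal B$ disjoint from it. Let $R'$ be the quotient of $\R$ by all $1-e_E$ with $E\in\mathcal U$. This is a flat $\R$-algebra.

We claim that $R'=\Q\oplus\epsilon K$. By maximality, a function that is eventually constant on every $a$ takes finitely many values. Its level sets lie in $\mathcal B$, so it is constant on a member of~$\mathcal U$. For $r=f+\epsilon g\in\R$ this applies to $f$; say $f=f_0$ on $E\in\mathcal U$. If $f_0'\ne0$, then $g/f_0'$ shows that $E$ is trivial. Hence $f_0\in\Q$. Then $e_Eg$ is eventually constant on every $a$, and so is constant on a member of~$\mathcal U$. Conversely, $\R$ contains the constant sequences with values in $\Q\oplus\epsilon K$. This proves the claim.

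Let $F$ be a free $R'$-module of countably infinite rank. The modules $\epsilon KF$ and $F/\epsilon KF$ are isomorphic. Splicing, we get an acyclic complex $X$ with all terms $F$ such that $\Q\ot_{R'}X$ has the zero differential. Choose $P\to X$ over $\R$ as in~(N2). Then $\Q\ot_\R P$ is not acyclic, so $P$ is not contractible.

Let $Y$ be a compact object as in~(N1), and put $Y'=R'\ot_\R Y$. Its dual has bounded cohomology, by flatness. Removing a contractible summand, we may assume that the differentials of $Y'^*$ have entries in $\epsilon K$. In each nonzero term the cocycles then have infinite dimension over $\Q$, while the coboundaries have finite dimension. So $Y'$ is bounded, and $\Hom_\R(Y,X)=\Hom_{R'}(Y',X)$ is acyclic. By~(N2), so is $\Hom_\R(Y,P)$. Thus $P$ is a nonzero object right orthogonal to all compact objects.
\end{proof}

\begin{rem}\label{converse}
Let $R$ be a discrete ring. Suppose that $H^0(L\ot_R-)$ is corepresentable on $\Dsi(R)$ for every finitely presented module~$L$. A corepresenting object $Y$ is compact, and $Y^*$ is quasi-isomorphic to~$L$. By~(N1), $L$ has a resolution by finitely generated projective modules. So $R$ is coherent. For discrete rings, the hypothesis of Theorem~\ref{main}(a) is therefore necessary as well as sufficient.
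\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} J.~Armstrong, P.~Clarke. Curved \Ainf-categories: adjunction and homotopy. \texttt{arXiv:1506.03711}

\bibitem{BG} D.~J.~Benson, K.~R.~Goodearl. Periodic flat modules, and flat modules for finite groups. \textit{Pacific Journ.\ of Math.}\ \textbf{196}, p.~45--67, 2000.

\bibitem{Eis} D.~Eisenbud. Homological algebra on a complete intersection, with an application to group representations. \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{260}, p.~35--64, 1980.

\bibitem{Gab} P.~Gabriel. Des cat\'egories ab\'eliennes. \textit{Bull.\ Soc.\ Math.\ France} \textbf{90}, p.~323--448, 1962.

\bibitem{Jor} P.~J\o rgensen. The homotopy category of complexes of projective modules. \textit{Advances in Math.}\ \textbf{193}, p.~223--232, 2005.

\bibitem{KLN} B.~Keller, W.~Lowen, P.~Nicol\'as. On the (non)vanishing of some ``derived'' categories of curved dg algebras. \textit{Journ.\ Pure Appl.\ Algebra} \textbf{214}, p.~1271--1284, 2010.

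\bibitem{LL} A.~Lehmann, W.~Lowen. Filtered derived categories of curved deformations. \texttt{arXiv:2402.08660}

\bibitem{LV} W.~Lowen, M.~Van den Bergh. The curvature problem for formal and infinitesimal deformations. \texttt{arXiv:1505.03698}

\bibitem{Mr} S.~Mr\'owka. On completely regular spaces. \textit{Fund.\ Math.}\ \textbf{41}, p.~105--106, 1954.

\bibitem{N0} A.~Neeman. The Grothendieck duality theorem via Bousfield's techniques and Brown representability. \textit{Journ.\ Amer.\ Math.\ Soc.}\ \textbf{9}, p.~205--236, 1996.

\bibitem{N} A.~Neeman. The homotopy category of flat modules, and Grothendieck duality. \textit{Inventiones Math.}\ \textbf{174}, p.~255--308, 2008.

\bibitem{Nic} P.~Nicol\'as. The bar derived category of a curved dg algebra. \textit{Journ.\ Pure Appl.\ Algebra} \textbf{212}, p.~2633--2659, 2008.

\bibitem{Pk} L.~Positselski. Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence. \textit{Memoirs Amer.\ Math.\ Soc.}\ \textbf{212}, \#996, 2011.

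\bibitem{P} L.~Positselski. Weakly curved \Ainf-algebras over a topological local ring. \textit{M\'em.\ Soc.\ Math.\ France} \textbf{159}, 2018. \texttt{arXiv:1202.2697}

\bibitem{PS1} L.~Positselski, J.~\v S\v tov\'\i\v cek. Coderived and contraderived categories of locally presentable abelian DG-categories. \texttt{arXiv:2210.08237}

\bibitem{PS2} L.~Positselski, J.~\v S\v tov\'\i\v cek. Contraderived categories of CDG-modules. \texttt{arXiv:2401.07021}

\bibitem{PS3} L.~Positselski, J.~\v S\v tov\'\i\v cek. Compact generators of the contraderived category of contramodules. \texttt{arXiv:2412.20494}

\end{thebibliography}
\end{document}
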